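\documentclass[a4paper,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\muNJ}{$\mu$NJ}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\PAW}{\mathsf{PA}^{\mathit{wf}}}
\newcommand{\wf}{\mathit{wf}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\One}{\mathit{One}}
\newcommand{\Many}{\mathit{Many}}
\newcommand{\Flat}{\mathit{Flat}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Ar}{\mathit{Ar}}
\newcommand{\lfp}{\mathrm{lfp}}

\title{Separating Monotone and Positive Definitions\\
in Intuitionistic Logics of Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
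\maketitle

\begin{abstract}
Logics of fixed-point definitions accept an inductive definition only if
the defined predicate occurs positively in it, although monotonicity is
enough for a least fixed point to exist. Classically, nothing is lost by
this restriction: theorems of Gurevich and Shelah and of Kreutzer reduce
every monotone induction to nested positive ones. We show that no such
reduction exists in intuitionistic logic, even in the presence of
arithmetic. We construct an operator, built from first-order connectives
and accessibility predicates, that the logic \muNJ\ proves to be
monotone, but whose least fixed point cannot be defined by any
combination of positive induction, positive coinduction and well-founded
recursion. On the way, we refute Lyndon's positivity theorem for
classical fixed-point logic over the natural numbers, even when the
positive formula may use arbitrary set parameters.
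\end{abstract}

\section{Introduction}

An inductive definition is justified by the Knaster--Tarski theorem,
which gives a least fixed point to every monotone operator. Logics of
fixed-point definitions~\cite{mcdowell,bn} ensure monotonicity by
syntactic means. In the logic \muNJ\ of Baelde and Nadathur~\cite{bn},
every occurrence of the defined predicate must be \emph{positive}, that
is, to the left of an even number of implications. Consider, for example,
the clauses
\begin{align*}
 \acc~x &\;\triangleq\; \forall y.~ y\prec x\supset\acc~y,\\
 \mathit{ok}~(\mathit{pair}~x~y) &\;\triangleq\;
   \mathit{ok}~x\wedge(\mathit{ok}~x\supset\mathit{ok}~y).
\end{align*}
The first is accepted. The second is rejected although it is monotone.
This does no harm here, since the body is equivalent to a conjunction.
The general question is whether the restriction ever excludes a predicate,
or only a way of writing one.

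There are two established ways of going beyond positivity. One is
\emph{recursion}, in which the defined predicate may occur with any
polarity but only at smaller arguments. Baelde and Nadathur add such
definitions to \muNJ\ through a rewriting layer. The other is to accept
any operator that comes with a \emph{proof of monotonicity}, as is done
in Isabelle~\cite{paulson} and in Matthes's calculi of monotone
fixed-point types~\cite{matthes}.

In classical logic, the second extension adds no expressive power.
Gurevich and Shelah~\cite{gs} proved this for finite structures, and
Kreutzer~\cite{kreutzer} for all structures. Their translations define,
by nested positive inductions, a relation that compares the stages at
which two elements enter the fixed point. They rely on the stages being
linearly ordered, so they do not apply to intuitionistic logic. This
leaves open the possibility of some other translation, particularly when
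arithmetic is available for coding.

We prove that there is none. Our main result,
Theorem~\ref{th:main}, exhibits an operator $B$ with two properties.
\begin{itemize}
\item \muNJ\ proves that $B$ is monotone.
\item In a Kripke model over the standard natural numbers, no formula of
\muNJ\ defines the least fixed point of $B$. This remains so if the
formula may use recursive definitions and arbitrary relations on $\N$ as
oracles.
\end{itemize}
Recursive definitions, in contrast, can always be expressed by positive
fixed points. Thus the two extensions, which are equally harmless
classically, differ intuitionistically.

The proof has two independent parts. The first is classical. We construct
a family of subsets of $\N$ that is definable with fixed points and
provably closed under supersets, but has no positive definition. The
construction uses the incidence of points and lines over the $2$-adic
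integers. This alone does not separate the two kinds of induction, as
Kreutzer's theorem shows. The second part builds a Kripke model in which
any definition of a certain least fixed point can be converted into a
positive definition of the family that is being iterated.

Section~\ref{sec:logic} presents the logic, its models and its evaluation
games, and disposes of recursive definitions. Section~\ref{sec:lyndon}
constructs the monotone family, and Section~\ref{sec:operator} turns it
into a provably monotone operator. Section~\ref{sec:undef} proves the
main theorem. We close in Section~\ref{sec:related} with a comparison to
earlier work. The metatheory is ZFC throughout.

\section{Fixed-Point Definitions and Their Models}\label{sec:logic}

\subsection{The logic and its Kripke semantics}

We use \muNJ\ modulo~\cite{bn} with one sort of terms, built from $0$,
$s$, $+$ and $\times$ and subject to the usual rewrite rules. Formulas are
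those of intuitionistic first-order logic with equality and predicate
constants, together with $\mu\,B\,\vec t$ and $\nu\,B\,\vec t$. Here $B$
is a \emph{positive operator}: an expression $\lambda p\lambda\vec x.P$
in which $p$ occurs only positively. The rules for $\mu$ are
\[
\frac{\Gamma\vdash B\,(\mu B)\,\vec t}{\Gamma\vdash\mu\,B\,\vec t}
\qquad
\frac{\Gamma\vdash\mu\,B\,\vec t\qquad\Gamma,B\,S\,\vec x\vdash S\,\vec x}
     {\Gamma\vdash S\,\vec t}
\]
with $\vec x$ fresh, and those for $\nu$ are dual. Fixed points may be
nested and interleaved, and positivity need not be strict.

Let $\mathit{nat}$ be the usual inductive predicate of natural numbers,
and let $\Ar$ be the conjunction of $\forall x.\,\mathit{nat}~x$ with
Peano's two axioms for the successor. Under the hypothesis $\Ar$, the
logic contains Heyting arithmetic with induction for all its formulas.

\begin{definition}
An \emph{operator} is any expression $B=\lambda p\lambda\vec x.P$, with
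no condition on the occurrences of $p$. It is \emph{provably monotone} if
\[
(\forall\vec x.~a\,\vec x\supset a'\,\vec x)\supset
 \forall\vec x.~B\,a\,\vec x\supset B\,a'\,\vec x
\]
is derivable for fresh predicate constants $a$ and $a'$.
\end{definition}

\begin{definition}
Let $W$ be a partially ordered set of \emph{worlds}. A \emph{predicate
over $W$} is a subset of $W\times\N^n$ that is upward closed in its first
component. A \emph{Kripke model} interprets each predicate constant by
such a predicate. Terms denote numbers, quantifiers range over $\N$, and
the forcing relation $w\Vdash P$ is defined as usual. The combinators
$\mu$ and $\nu$ denote least and greatest fixed points in the complete
lattice of predicates over $W$.
\end{definition}

The logic is sound for these models. For the fixed-point rules, one uses
that forcing at $w$ depends only on the worlds above $w$. For the
closed-world equality rule of~\cite{bn}, one uses that a numerical
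assignment satisfying an equation is a unifier of its two sides. By
soundness, a provably monotone operator $B$ has a least fixed point
$\lfp(B)$ in every Kripke model.

\subsection{Recursive definitions}

Given an operator $B$, let $B^\circ\,p\,q$ be the result of replacing the
negative occurrences of $p$ in $B\,p$ by $q$.

\begin{definition}
An operator $B$ is \emph{guarded} if there is a well-founded relation
$\prec$ on tuples of numbers such that the set of worlds forcing
$B^\circ\,p\,q\,\vec n$ depends only on the values of $p$ and $q$ at
tuples $\vec m\prec\vec n$. A \emph{recursive definition} introduces a
constant that denotes a fixed point of a guarded operator.
\end{definition}

This covers the finite systems of rewrite rules
$a\,\vec t_j\rightsquigarrow P_j$ admitted in~\cite[Section~V]{bn}, with
atoms read up to the evaluation of their arguments. One takes
$B\,a\,\vec x$ to be $\bigvee_j\exists\vec y.\,\vec x=\vec t_j\wedge P_j$,
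and merges simultaneously defined constants by means of an extra
argument. The next observation uses Van Gelder's alternating fixed
point~\cite{vangelder}.

\begin{proposition}\label{prop:rec}
A guarded operator has exactly one fixed point, and it is definable with
positive fixed points.
\end{proposition}

\begin{proof}
Uniqueness follows by induction on $\prec$. Put
\[
 F\,q=\mu\,(\lambda p.~B^\circ\,p\,q),\qquad
 R=\mu\,(\lambda q.~B^\circ\,q\,(F\,q)).
\]
Both operators are positive, since $q$ occurs only negatively in $F\,q$.
With $R'=F\,R$ we have $R=B^\circ R\,R'$ and $R'=B^\circ R'R$. If $R$ and
$R'$ agree below $\vec n$, then both agree with $B^\circ R\,R$ at
$\vec n$. Hence $R=R'$ by induction on $\prec$, and so $R=B\,R$.
\end{proof}

\subsection{Evaluation games and positive families}

Our games are played by two players, I and II. In a \emph{parity game},
the positions carry priorities from a finite set of numbers, and I wins
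an infinite play if the least priority seen infinitely often is even.

\begin{proposition}[\cite{ej,graedel}]\label{prop:game}
For each closed formula $P$ there is a countable set $\Pi$ of
\emph{claims}, with owners and finitely many priorities, and a claim
$\pi_0$, such that in every Kripke model, $w\Vdash P$ if and only if I
has a winning strategy from $(w,\pi_0)$ in the following parity game on
$W\times\Pi$. At a position $(w,\pi)$, the claim $\pi$ is of one of three
kinds.
\begin{itemize}
\item \emph{Atomic}: the play stops. The winner depends only on the truth
at $w$ of a closed atom determined by $\pi$. If its predicate constant
occurs only positively in $P$, then I wins exactly when it is true.
\item \emph{Local}: the owner chooses the next claim from a nonempty set
determined by $\pi$. The world is unchanged.
\item \emph{Modal}: the owner chooses a world $w'\geq w$, and play moves
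to $(w',\pi^+)$, where $\pi^+$ is determined by $\pi$.
\end{itemize}
\end{proposition}

This is the model-checking game of classical least fixed-point logic,
which is correct on structures of any cardinality, applied to the formula
that expresses $w\Vdash P$. A claim asserts or denies a subformula at
given values of its term variables, and the modal claims come from the
quantifier over worlds in the clause for implication. Fixed points may
equally be computed among all subsets of $W\times\N^n$, because every
stage of their iteration is upward closed.

\begin{definition}
A \emph{positive game} $G$ is a parity game with countably many positions
and a distinguished initial position, in which each terminal position is
labelled by $\top$, by $\bot$ or by a number. For $C\subseteq\N$, the game
$G(C)$ awards a terminal position to I if its label is $\top$ or belongs
to $C$, and to II otherwise. A family $\A$ of subsets of $\N$ is
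\emph{positive} if, for some such $G$,
\[ \A=\{\,C\mid \text{I has a winning strategy in } G(C)\,\}. \]
It is \emph{monotone} if it is closed under supersets.
\end{definition}

No effectivity is required of $G$. Proposition~\ref{prop:game}, applied
to models with one world, shows that a classical fixed-point formula in
which $C$ occurs only positively defines a positive family, whatever other
relations on $\N$ it mentions.

\section{A Monotone Family That Is Not Positive}\label{sec:lyndon}

\subsection{Certified points and lines}

Let $\Z$ be the ring of $2$-adic integers. It is a compact metric space
and has no zero divisors. We identify its elements with subsets of $\N$
through their binary digits. Fix a primitive recursive injective coding
$\langle i,j,k\rangle$ of two numbers and a finite sequence $k$ of
numbers, such that $\langle i,j,k\rangle$ is at least the length $|k|$.

Each $x\in\Z$ describes a game $\Gamma(x)$. The players alternately
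choose numbers, I starting, and I wins the resulting play $f\in\N^\N$ if
\[ \exists i\,\forall j\,\exists n.~\langle i,j,f{\upharpoonright}n\rangle\in x. \]
Each $a\in\Z$ codes a strategy: after the moves $k$, play the least $m$
with $\langle0,m,k\rangle\in a$, or $0$ if there is none. Every strategy
has a code. We need the following form of the recursion theorem.

\begin{lemma}\label{lem:self}
Let $\mathcal W\subseteq\Z\times\N^\N$ be a countable union of $G_\delta$
sets. There is an $x$ such that I wins the play $f$ of $\Gamma(x)$
exactly when $(x,f)\in\mathcal W$.
\end{lemma}

\begin{proof}
Write $\mathcal W=\bigcup_i\bigcap_jO_{ij}$ with each $O_{ij}$ open. Put
$\langle i,j,k\rangle$ into $x$ if $O_{ij}$ contains every pair $(x',f')$
such that $x'\equiv x\pmod{2^{|k|}}$ and $f'$ extends $k$. This condition
refers only to digits of $x$ below $\langle i,j,k\rangle$, so it defines
$x$ by recursion. As $O_{ij}$ is open, it contains $(x,f)$ exactly when
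$\langle i,j,f{\upharpoonright}n\rangle\in x$ for some~$n$.
\end{proof}

\begin{definition}
A \emph{point} is a triple $(x,a,y)\in\Z^3$. It is \emph{certified} if
$a$ codes a winning strategy for II in $\Gamma(x)$. The \emph{line} with
coordinates $(x,b,c)$ is the set of points
\[ \{\,(x,a,ab+c)\mid a\in\Z\,\}. \]
It is \emph{certified} if $b$ codes a winning strategy for I in
$\Gamma(x)$.
\end{definition}

\begin{lemma}\label{lem:geom}
No certified point lies on a certified line, and two distinct points lie
on at most one line.
\end{lemma}

\begin{proof}
A certified point on a certified line would give winning strategies for
both players in the same game, and these could be played against each
other. Suppose next that distinct points $(x,a,y)$ and $(x,a',y')$ both
lie on the lines $(x,b,c)$ and $(x,b',c')$. Then $a\neq a'$ and
$(a-a')(b-b')=0$. Hence $b=b'$, and so $c=c'$.
\end{proof}

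A \emph{prefix} of a point consists of a number $n$ and the residues of
the three coordinates modulo $2^n$. We code prefixes by numbers. For
$C\subseteq\N$, let $[C]$ be the set of points all of whose prefixes
belong to $C$.

\begin{definition}\label{def:A}
The family $\A$ consists of the sets $C$ such that either
\begin{itemize}
\item $[C]$ has exactly one point, and this point is certified, or
\item $[C]$ has at least two points and is not contained in a certified
line.
\end{itemize}
\end{definition}

This family is monotone. Indeed, let $C\in\A$ and $C\subseteq C'$. By
Lemma~\ref{lem:geom}, in either case $[C]$ is nonempty and is contained
in no certified line. The same then holds of $[C']$. If $[C']$ has only
one point, it equals $[C]$. So $C'\in\A$.

The second half of Lemma~\ref{lem:geom} is what makes $\A$ easy to
define. To decide whether $C\in\A$, one never has to search for a
strategy. At most one candidate has to be checked, and it can be read off
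from $C$. Reading it off, however, uses negative information about $C$.

\subsection{The absence of a positive definition}

\begin{theorem}\label{th:notpos}
The monotone family $\A$ is not positive.
\end{theorem}

\begin{proof}
Suppose that a positive game $G$ defines $\A$. For a point $u$, let $C_u$
be the set of its prefixes, and for a line $v$ let
$C_v=\bigcup_{u\in v}C_u$. Then $[C_u]=\{u\}$ and $[C_v]=v$. Thus I wins
$G(C_u)$ for every certified point $u$. By Borel
determinacy~\cite{martin}, II wins $G(C_v)$ for every certified line $v$.

\emph{An auxiliary game.} We define a game in which the players play $G$
while building a point and a line through it. Player I builds $a$ and
$y$, and player II builds $b$ and $c$. They take turns, I starting. There
is a current precision $n$, initially $0$. In a turn, the player does two
things.
\begin{enumerate}
\item If the current position of $G$ is not terminal and is owned by this
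player, the player makes one move in $G$.
\item The player chooses a new precision $n'>n$ and extends its own two
numbers to residues modulo $2^{n'}$, subject to
$y\equiv ab+c\pmod{2^n}$.
\end{enumerate}
In a turn of I, the numbers $b$ and $c$ are known modulo $2^n$. Player I
may extend $a$ in any way. The constraint then determines $y$ modulo
$2^n$, and it does so consistently with the earlier digits of $y$ because
II obeyed the constraint in the previous turn. The digits of $y$ from $n$
to $n'-1$ are free. The same holds for II, with $b$ and $c$ in place of
$a$ and $y$.

An infinite play yields a maximal play of $G$ and numbers $a,b,c,y\in\Z$
with $y=ab+c$. Given $x$, we declare I the winner if that play of $G$ is
won by I in $G(C_{(x,a,y)})$.

Each turn offers countably many options. We enumerate them, so that plays
become elements $f$ of $\N^\N$. Let $\mathcal W$ be the set of pairs
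$(x,f)$ won by I. Winning at a terminal position of $G$ is an open
condition on $(x,f)$, and seeing a given priority infinitely often is a
$G_\delta$ condition. So $\mathcal W$ is a finite Boolean combination of
$G_\delta$ sets, and Lemma~\ref{lem:self} applies. Fix an $x$ for which
the auxiliary game is $\Gamma(x)$ itself. By Borel determinacy, one of the
players has a winning strategy $\sigma$ in it.

\emph{Case 1: $\sigma$ is a strategy for II.} Let $a$ be a code of
$\sigma$. Every point $(x,a,y)$ is then certified.

Call a finite play \emph{admissible} if it follows $\sigma$, if I is to
move, and if I has so far used only residues of this particular $a$. An
admissible play $r$ with precision $n$ determines the ball
\[ N(r)=\{\,y\in\Z\mid y\equiv ab+c\!\!\pmod{2^n}\,\}. \]
Let $m$ be one of I's options in step~1 after $r$, counting ``no move''
as the only option when that step does not apply. Let $O(r,m)$ be the
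union of the balls $N(r')$, where $r'$ ranges over the admissible plays
that extend $r$ by one turn of each player and in which I takes the
option $m$.

The open set $O(r,m)$ is dense in $N(r)$. Indeed, I can name any proper
subball of $N(r)$ in step~2, and after the reply of $\sigma$ the ball
$N(r')$ is contained in that subball. There are countably many pairs
$(r,m)$. Let $r_0$ be the shortest admissible play. By the Baire category
theorem there is a $y\in N(r_0)$ such that
\begin{equation}\label{eq:generic}
 y\in N(r)\text{ implies }y\in O(r,m),\quad\text{for all }r\text{ and }m.
\end{equation}

The point $u=(x,a,y)$ is certified, so I has a winning strategy $\tau$ in
$G(C_u)$. Using~\eqref{eq:generic}, build admissible plays
$r_0,r_1,r_2,\dots$, each extending the previous one, such that
$y\in N(r_j)$ and I's moves in $G$ follow $\tau$. In their union, I builds
exactly $a$ and $y$. This play is won by I because its component in $G$
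follows $\tau$. But it also follows $\sigma$, a contradiction.

\emph{Case 2: $\sigma$ is a strategy for I.} Let $b$ be a code of
$\sigma$. Every line $(x,b,c)$ is then certified. We exchange the roles of
the players. A finite play is now admissible if it follows $\sigma$, if
II is to move, and if II has used only residues of $b$. The ball $N(r)$
consists of the $c$ with $c\equiv y-ab\pmod{2^n}$, and $r_0$ is the
opening turn of $\sigma$. The same density argument gives a $c\in N(r_0)$
that satisfies~\eqref{eq:generic} in place of $y$.

Let $v$ be the line $(x,b,c)$ and let $\tau$ be a winning strategy for II
in $G(C_v)$. As before, we obtain a play that follows $\sigma$, in which
II builds exactly $b$ and $c$, and whose component in $G$ follows $\tau$.
The point $u$ built by I lies on $v$, so $C_u\subseteq C_v$. Since
$\sigma$ is winning, the component in $G$ is won by I in $G(C_u)$, and
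therefore also in $G(C_v)$. This contradicts the choice of $\tau$.
\end{proof}

We shall see that $\A$ is the union of an analytic and a coanalytic set.
No counterexample can be just one of the two. If a monotone family is
analytic, let I spell out a member of it together with a witness of
membership, and let II stop the play at any number that I has put into
this member. With infinite plays awarded to I, this is a positive game
for the family. The coanalytic case follows by exchanging the players in
the game for $\{C\mid\N\setminus C\text{ is not in the family}\}$.

\section{A Provably Monotone Operator}\label{sec:operator}

\subsection{The family in classical arithmetic}

We code the empty sequence $\varepsilon$ by $0$, and the extension
$k\cdot n$ of a sequence $k$ by the term $(k+n)^2+k+1$. A \emph{path} of
a formula $V(k)$ is an infinite sequence all of whose initial segments
satisfy $V$. We use the theory $\ACA$ of arithmetical
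comprehension~\cite{simpson}.

\begin{lemma}\label{lem:arith}
There are first-order arithmetical sentences $\One$, $\Many$, $\Flat$ and
formulas $T(k)$, $U(k)$, with a set parameter $C$, for which $\ACA$
proves the following.
\begin{enumerate}
\item $\One$, $\Many$ and $\Flat$ say respectively that $[C]$ has exactly
one point, has at least two points, and is contained in a line.
\item If $\One$ holds, the set defined by $T$ depends only on the point
of $[C]$. It has no path exactly when this point is certified.
\item If $\Many$ and $\Flat$ hold, the set defined by $U$ depends only on
the line containing $[C]$. It has no path exactly when this line is
certified.
\end{enumerate}
Moreover, $\ACA$ proves Lemma~\ref{lem:geom}.
\end{lemma}

The proof combines K\"onig's lemma with the normal form of $\Pi^1_1$
formulas, and is given in Appendix~I. If $\wf_V$ is read as ``$V$ has no
path'', the lemma shows that $\A$ is defined by
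\[
 Q\;=\;(\One\wedge\wf_T)\vee\bigl(\Many\wedge(\Flat\supset\neg\wf_U)\bigr).
\]

We now isolate what is needed to prove that $Q$ is monotone. A prime
denotes the replacement of $C$ by $C'$. Let $\PAW$ be classical Peano
arithmetic with two predicate symbols $C,C'$, four propositional letters
$\wf_T,\wf_U,\wf_{T'},\wf_{U'}$, induction for all formulas, and the
axioms
\begin{gather}
 (\forall k.~V_1\,k\leftrightarrow V_2\,k)\supset\wf_{V_1}\supset\wf_{V_2},
 \label{eq:w1}\\
 \wf_V\supset\neg\bigl(P\,\varepsilon\wedge
   \forall k.~P\,k\supset(V\,k\wedge\exists n.\,P(k\cdot n))\bigr).
 \label{eq:w2}
\end{gather}
Here $V,V_1,V_2$ range over $T,U,T',U'$, and $P$ ranges over all formulas,
with parameters.

\begin{lemma}\label{lem:pa}
$\PAW$ proves $(\forall i.~C\,i\supset C'\,i)\supset Q\supset Q'$.
\end{lemma}

\begin{proof}
By completeness, it suffices to argue in an arbitrary model of $\PAW$.
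Its definable sets form a model of $\ACA$~\cite[Section~IX.1]{simpson},
so Lemma~\ref{lem:arith} applies. Assume $C\subseteq C'$ and $Q$. Then
$[C]$ is a nonempty subset of $[C']$.

If $\One'$ holds, then $[C]=[C']$, so $Q$ gives $\wf_T$. The formulas $T$
and $T'$ define the same set, and~\eqref{eq:w1} gives $\wf_{T'}$. Hence
$Q'$ holds.

Otherwise $\Many'$ holds, and we must refute $\Flat'\wedge\wf_{U'}$.
Assume it. If $\Many$ holds, then $[C]$ and $[C']$ lie on the same unique
line. Then~\eqref{eq:w1} gives $\wf_U$, contrary to $Q$. If $\One$ holds,
then $Q$ gives $\wf_T$. By~\eqref{eq:w2}, neither $T$ nor $U'$ has a
definable path. So, in the model, a certified point lies on a certified
line, contrary to Lemma~\ref{lem:geom}.
\end{proof}

In classical fixed-point logic, $\wf_V$ is expressed by
\[ \mu\,(\lambda p\lambda k.~V\,k\supset\forall n.\,p\,(k\cdot n))\,\varepsilon, \]
and~\eqref{eq:w1} and~\eqref{eq:w2} follow from the induction rule. With
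Theorem~\ref{th:notpos}, this refutes Lyndon's theorem for that logic
over arithmetic.

\begin{corollary}\label{cor:lyndon}
There is a formula of classical fixed-point arithmetic that is provably
monotone in $C$ but is not equivalent over $\N$ to any fixed-point
formula positive in $C$, even one with arbitrary relations on $\N$ as
parameters.
\end{corollary}

\subsection{Passing to intuitionistic logic}

We use Kolmogorov's negative translation, with an arbitrary formula in the
role of falsity as in Friedman's method~\cite{friedman}. Let $D$ be a
formula and let $Y,Y'$ be unary predicates of \muNJ. Write ${\sim}P$ for
$P\supset D$. For a formula $\varphi$ of $\PAW$, obtain $\varphi^D$ by
putting ${\sim}{\sim}$ in front of every subformula and then replacing
$\bot$ by $D$, $C$ by $Y$, $C'$ by $Y'$, and $\wf_V$ by
\[
 \acc_V=\mu\,\bigl(\lambda p\lambda k.~
   V^D\,k\supset(D\vee\forall n.\,p\,(k\cdot n))\bigr)\,\varepsilon.
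\]
This is well defined because $V$ contains no propositional letters. Note
that $\acc_V$ is an ordinary, strictly positive accessibility predicate.
We write $Q^D[Y]$ to display the predicate substituted for $C$.

\begin{lemma}\label{lem:transl}
From $\Ar$ and $\forall i.\,Y\,i\supset Y'\,i$, the logic \muNJ\ derives
$Q^D[Y]\supset Q^D[Y']$.
\end{lemma}

\begin{proof}
The translation turns classical derivations into intuitionistic ones, and
the axioms of Peano arithmetic into consequences of $\Ar$. Also,
$(\varphi\supset\psi)^D$ is equivalent to $\varphi^D\supset\psi^D$, and
likewise for $\wedge$ and $\forall$. By Lemma~\ref{lem:pa}, it therefore
suffices to derive the translations of~\eqref{eq:w1} and~\eqref{eq:w2}.

For~\eqref{eq:w1}, the translated premise makes $V_1^D$ and $V_2^D$
equivalent. Then $\acc_{V_1}\supset\acc_{V_2}$ follows by induction, with
the second fixed point as invariant.

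For~\eqref{eq:w2}, assume $\acc_V$, $P^D\varepsilon$ and
\[
 \forall k.~P^Dk\supset
   \bigl(V^Dk\wedge{\sim}{\sim}\exists n.\,P^D(k\cdot n)\bigr).
\]
We must derive $D$. Use induction on $\acc_V$ with the invariant
${\sim}P^Dk$. In the induction step, $P^Dk$ yields $V^Dk$, and hence
$D\vee\forall n.\,{\sim}P^D(k\cdot n)$. It also yields
${\sim}{\sim}\exists n.\,P^D(k\cdot n)$, so $D$ follows in both cases. We
obtain ${\sim}P^D\varepsilon$, and thus $D$.
\end{proof}

\begin{lemma}\label{lem:local}
In a Kripke model, $Q^D[Y]$ is forced wherever $D$ is. If $w$ does not
force $D$ but every $w'>w$ does, then
\[ w\Vdash Q^D[Y]\quad\text{iff}\quad\{\,i\mid w\Vdash Y\,i\,\}\in\A. \]
\end{lemma}

\begin{proof}
Every translated formula has the form $P\supset D$, which gives the first
assertion. Let $w$ be as in the second. Then $w\Vdash{\sim}P$ exactly when
$w\nVdash P$. Moreover, all translated formulas are forced strictly above
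$w$, so an implication between them is evaluated classically at $w$. By
induction, an arithmetical $\varphi^D$ is forced at $w$ exactly when
$\varphi$ is true for $C=\{i\mid w\Vdash Y\,i\}$.

The body of $\acc_V$ is also forced strictly above $w$. At $w$, it holds
of $k$ exactly when $V\,k$ is false or $p$ holds at $w$ of every
$k\cdot n$. So $w\Vdash\acc_V$ exactly when $V$ has no path. The result
follows since $Q$ defines $\A$.
\end{proof}

\begin{definition}\label{def:B}
Let $L$ be a binary predicate constant and let $D_d$ be the formula
$\exists i.\,L\,d\,i$. The operator $B$ is given by
\[
 B\,p\,d\;=\;\Ar\supset Q^{D_d}\bigl[\lambda i.~L\,d\,i\supset p\,(s\,d)\bigr].
\]
\end{definition}

\begin{proposition}\label{prop:mono}
The operator $B$ is provably monotone.
\end{proposition}

\begin{proof}
If $a$ is included in $a'$, then $L\,d\,i\supset a\,(s\,d)$ implies
$L\,d\,i\supset a'\,(s\,d)$. Apply Lemma~\ref{lem:transl}.
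\end{proof}

One may think of $L$ as a sequence that is revealed over time, with
$L\,d\,i$ saying that its entry at index $d$ is $i$. Just before that
entry is revealed, $B\,p\,d$ says that the set of values that would
guarantee $p\,(s\,d)$ belongs to $\A$.

\section{Undefinability of the Least Fixed Point}\label{sec:undef}

\subsection{The model}

\begin{definition}
The worlds of $\K$ are the triples $(h,C,\alpha)$, where $h$ is a finite
sequence of numbers called the \emph{history}, $C\subseteq\N$, and
$\alpha$ is a countable ordinal. The worlds above $(h,C,\alpha)$ are
\begin{itemize}
\item[(a)] the worlds $(hk,C,\alpha)$ such that no entry of $k$ belongs
to $C$, and
\item[(b)] the worlds $(hk,C',\beta)$ such that $k$ is nonempty,
$C'\in\A$ and $\beta<\alpha$.
\end{itemize}
Here $hk$ is concatenation. The atom $L\,d\,i$ is forced when $d<|h|$ and
the entry of $h$ at index $d$, counting from $0$, is $i$.
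\end{definition}

This relation is a partial order. Two steps of kind (a) compose to one of
kind (a), every other pair of steps composes to one of kind (b), and each
nontrivial step lengthens the history. The interpretation of $L$ is
upward closed.

\begin{lemma}\label{lem:lfp}
In $\K$, the predicate $\lfp(B)$ holds of $|h|$ at $(h,C,\alpha)$ if and
only if $C\in\A$.
\end{lemma}

\begin{proof}
The sentence $\Ar$ is forced everywhere, and $D_d$ is forced exactly at
the worlds whose history is longer than $d$. By Lemma~\ref{lem:local},
those worlds force $B\,p\,d$ for every $p$. By the same lemma, a world
$w$ whose history $h$ has length $d$ forces $B\,p\,d$ exactly when
$Y(w,p)\in\A$. Here $Y(w,p)$ is the set of $i$ such that $p$ holds of
$d+1$ at every world above $w$ whose history extends $hi$.

Let $M=\lfp(B)$. We show by induction on $\alpha$ that $M$ holds of
$d=|h|$ at $w=(h,C,\alpha)$ whenever $C\in\A$. Let $i\in C$, and let
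$w'\geq w$ have a history extending $hi$. Then $w'$ is of kind (b). If its
history has length $d+1$, then $M$ holds of $d+1$ there by the induction
hypothesis. If the history is longer, this holds because $M=B\,M$. Thus
$C\subseteq Y(w,M)$. Since $\A$ is monotone, $w$ forces $B\,M\,d$, as
required.

For the converse, let $X$ hold of $d$ at $w$ if every world
$(h,C,\alpha)\geq w$ with $|h|=d$ has $C\in\A$. This is a predicate over
$\K$, and it suffices to show $B\,X\subseteq X$. Suppose that
$w\Vdash B\,X\,d$, and that $w'=(h,C,\alpha)\geq w$ has $|h|=d$ and
$C\notin\A$. Then $w'\Vdash B\,X\,d$, so $Y(w',X)\in\A$. For each
$i\notin C$, the world $(hi,C,\alpha)$ is above $w'$, and $X$ fails of
$d+1$ there. Hence $Y(w',X)\subseteq C$. Monotonicity of $\A$ gives
$C\in\A$, a contradiction.
\end{proof}

\subsection{From a definition to a positive game}

Enlarging $C$ removes worlds of kind (a). In an evaluation game this
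helps I when II chooses the next world, but may hurt I when the choice is
I's own. The next lemma shows that, for a suitable $\alpha$, player I
never needs to advance to a world of kind (a).

\begin{lemma}\label{lem:extract}
Expand $\K$ by any predicate constants whose interpretations depend only
on the history. Suppose that a closed formula $P$ is forced at
$(\varepsilon,C,\alpha)$ exactly when $C\in\A$, for all $C$ and $\alpha$.
Then $\A$ is positive.
\end{lemma}

\begin{proof}
Consider the evaluation game of $P$ from Proposition~\ref{prop:game}, and
let $\Win$ be the set of positions from which I has a winning strategy.
For a countable ordinal $\alpha$, let $S_\alpha$ be the set of pairs
$(h,\pi)$ such that
\[ ((h,C,\beta),\pi)\in\Win\quad\text{for some }C\in\A\text{ and }\beta<\alpha. \]
These sets increase with $\alpha$ and are contained in one countable set.
So we may fix an $\alpha$ with $S_{\alpha+1}=S_\alpha$. Let $E(h)$ be the
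set of worlds of kind (b) above $(h,C,\alpha)$. It does not depend on $C$.

We define a positive game $G$. Its main positions are the pairs
$(h,\pi)$, with the owner and priority of $\pi$, and it starts at
$(\varepsilon,\pi_0)$.
\begin{itemize}
\item If $\pi$ is atomic, $(h,\pi)$ is terminal. It is labelled $\top$ or
$\bot$ according to the outcome of $\pi$ at worlds with history $h$.
\item If $\pi$ is local, the owner chooses the next claim as in the
evaluation game, and $h$ is unchanged.
\item Let $\pi$ be modal and owned by I. If $(e,\pi^+)\in\Win$ for some
$e\in E(h)$, the position is terminal with label $\top$. Otherwise its
only successor is $(h,\pi^+)$.
\item Let $\pi$ be modal and owned by II. If $(e,\pi^+)\notin\Win$ for
some $e\in E(h)$, the position is terminal with label $\bot$. Otherwise II
chooses a finite sequence $k$. Then I moves either to $(hk,\pi^+)$ or to a
terminal position labelled by an entry of $k$.
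\end{itemize}
The intermediate positions in the last clause receive the largest
priority, so they do not affect the outcome of infinite plays. The game
has countably many positions and does not depend on $C$. We show that it
defines $\A$, by matching $(h,\pi)$ with the position
$((h,C,\alpha),\pi)$ of the evaluation game.

Suppose that I has a winning strategy in $G(C)$. Player I copies it in the
evaluation game. At a modal position of I labelled $\top$, player I moves
into $\Win$ through $E(h)$ and wins from there. At any other modal
position of I, player I keeps the current world. A modal position of II
that is reached is not labelled $\bot$, so any move of II into $E(h)$
lands in $\Win$. If II moves to $(hk,C,\alpha)$ instead, no entry of $k$
is in $C$. The winning strategy must then answer $k$ by moving to
$(hk,\pi^+)$, and the simulation continues. Plays that stay matched have
the same winner in both games. So $(\varepsilon,C,\alpha)\Vdash P$, and
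$C\in\A$.

Conversely, let $C\in\A$. Then I has a winning strategy in the evaluation
game from $((\varepsilon,C,\alpha),\pi_0)$, and copies it in $G(C)$. All
positions reached by this strategy are in $\Win$.

At a modal position of II, every successor in the evaluation game is in
$\Win$, so the position of $G$ is not labelled $\bot$. If II chooses a
sequence $k$ with an entry in $C$, player I selects that entry and wins.
Otherwise $(hk,C,\alpha)$ is a legal choice for II in the evaluation game,
and the simulation continues.

Consider finally a modal position of I that is not labelled $\top$. The
strategy cannot choose a world in $E(h)$. Nor can it choose
$(hk,C,\alpha)$ with $k$ nonempty. For in that case, since $C\in\A$, we
would have $(hk,\pi^+)\in S_{\alpha+1}=S_\alpha$, and this provides an
$e\in E(h)$ with $(e,\pi^+)\in\Win$. So the strategy keeps the current
world, which matches the only move in $G$. Hence I wins $G(C)$.
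\end{proof}

\begin{theorem}\label{th:main}
The operator $B$ of Definition~\ref{def:B} is provably monotone in \muNJ,
and has the following properties.
\begin{enumerate}
\item No predicate of \muNJ\ denotes $\lfp(B)$ in $\K$, even if it may use
recursive definitions and constants for arbitrary relations on $\N$.
\item There is no predicate $M$ of \muNJ, with or without recursive
definitions, for which both
\begin{gather*}
 \forall d.~B\,M\,d\supset M\,d,\\
 (\forall d.~B\,a\,d\supset a\,d)\supset\forall d.~M\,d\supset a\,d
\end{gather*}
are derivable, where $a$ is a fresh predicate constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Provable monotonicity is Proposition~\ref{prop:mono}. Suppose that $M$
denotes $\lfp(B)$ in $\K$. By Proposition~\ref{prop:rec}, we may eliminate
its recursive definitions one at a time. By Lemma~\ref{lem:lfp}, the
formula $M\,0$ is forced at $(\varepsilon,C,\alpha)$ exactly when
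$C\in\A$. Then $\A$ is positive by Lemma~\ref{lem:extract}, contrary to
Theorem~\ref{th:notpos}.

For the second assertion, we use soundness. The first formula gives
$\lfp(B)\subseteq M$ in $\K$. Interpreting $a$ by $\lfp(B)$ in the second
gives $M\subseteq\lfp(B)$. This contradicts the first assertion.
\end{proof}

The second assertion survives the addition of any principles that hold in
all expansions of $\K$. These include the constant-domain schema, the
$\omega$-rule, and all true sentences of fixed-point arithmetic without
predicate constants. The obstacle is therefore a lack of expressive power,
and stronger principles of arithmetic do not remove it.

\section{Related and Future Work}\label{sec:related}

The closest results are the classical ones that
Theorem~\ref{th:main} shows to have no intuitionistic counterpart.
Gurevich and Shelah~\cite{gs} proved that positive, monotone and
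inflationary inductions are equally expressive on finite structures.
Kreutzer~\cite{kreutzer} proved that every formula of inflationary
fixed-point logic is equivalent on all structures to one of least
fixed-point logic. Both build on Moschovakis's stage comparison
theorem~\cite{moschovakis}. Dawar, Gr\"adel and Kreutzer~\cite{dgk}
separated inflationary from least fixed points in propositional modal
logic, but with operators that are not monotone. Bauer and
Lumsdaine~\cite{bl} showed that another classical principle of transfinite
iteration, the Bourbaki--Witt theorem, fails constructively.

Lyndon~\cite{lyndon} proved that monotone first-order formulas have
positive equivalents, and D'Agostino and Hollenberg~\cite{dh} proved the
same for the modal $\mu$-calculus. The property fails for first-order
logic on finite structures~\cite{ag} and on words~\cite{kuperberg}, and
for some modal logics~\cite{dvorkin}. For fixed-point logic on finite
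ordered structures, a failure can be read off from Razborov's monotone
lower bound for perfect matching~\cite{razborov}. Finite examples say
nothing about our setting, where finite subsets can be quantified over
and every monotone property of them is positive. Over $\N$, Dyck's theorem
gives positive definitions to all monotone Borel
families~\cite[Section~28]{kechris}, although Dougherty~\cite{dougherty}
showed that the Borel level need not be preserved.
Corollary~\ref{cor:lyndon} shows that positive definability by fixed
points fails altogether just beyond the analytic and coanalytic sets.

Several of our tools are borrowed. Reading a positive definition as a
protocol between a holder of a member and a holder of a non-member is due
to Karchmer and Wigderson~\cite{kw}. Composing a hard problem with a
gadget to obtain a monotone lower bound is the lifting method of Raz and
McKenzie~\cite{rm}. Our gadget, the incidence relation, is chosen so that
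the lifted problem extends to a simply definable monotone family. The
category argument in Theorem~\ref{th:notpos} follows Kechris's method for
exchanging game and category quantifiers~\cite{kechrisforcing}.

Monotone induction in a constructive setting was proposed as a subject by
Feferman~\cite{feferman}, and has mostly been studied through
proof-theoretic strength. On that measure, positive fixed points are as
strong intuitionistically as classically~\cite{tupailo,cd}. Our theorem
concerns definability and does not contradict those results. It also
leaves a question open: we have not shown that adding least fixed points
of provably monotone operators proves new sentences of \muNJ. A second
question is which intermediate logics admit the classical reduction. The
model $\K$ branches infinitely, and our argument says nothing about
linearly ordered models.

\section*{Appendix I: Proof of Lemma~\ref{lem:arith}}

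We reason in $\ACA$. The ring operations of $\Z$ are computed on residues,
so equations between $2$-adic integers are arithmetical. There are no zero
divisors, since the product of an odd multiple of $2^i$ and an odd
multiple of $2^j$ is not divisible by $2^{i+j+1}$. The play produced by
two coded strategies is arithmetical in their codes, and therefore exists.
So the proof of Lemma~\ref{lem:geom} goes through.

Call a node of a finitely branching tree \emph{live} if it has extensions
in the tree of every greater length. This is an arithmetical condition. By
K\"onig's lemma, which holds in $\ACA$, a node is live exactly when it
lies on a branch. If there is a branch, then the leftmost one, which
always takes the least live successor, is arithmetical in the tree.

The prefixes that belong to $C$ together with all their truncations form a
finitely branching tree, whose branches are the points of $[C]$. Let
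$\One$ say that it has exactly one live node of each length, and let
$\Many$ say that it has two live nodes of some length.

A line $(x,b,c)$ contains $[C]$ exactly when every live prefix
$(n,x',a',y')$ satisfies
\[ x'\equiv x\quad\text{and}\quad y'\equiv a'b+c\pmod{2^n}. \]
For each $n$, this is a condition on the residues of $x$, $b$ and $c$
modulo $2^n$. The lines containing $[C]$ are therefore the branches of a
second finitely branching tree, which is arithmetical in $C$. Let $\Flat$
say that this tree has a live root. This proves item~1.

The statement that a point $u$ is certified is $\Pi^1_1$: every play that
follows the coded strategy satisfies an arithmetical condition. By the
Kleene normal form theorem~\cite[Lemma~V.1.4]{simpson}, there is an
arithmetical formula $T_0(k,u)$ such that, provably in $\ACA$, $u$ is
certified exactly when $T_0(\cdot,u)$ has no path. There is a similar
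formula $U_0(k,v)$ for lines. Obtain $T$ from $T_0$ by substituting for
$u$ the arithmetical definition of the leftmost branch of the first tree,
and obtain $U$ from $U_0$ by substituting that of the second. Under the
hypotheses of items~2 and~3, these branches are respectively the unique
point of $[C]$ and the unique line containing $[C]$. Both items follow.
\qed

\end{document}
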